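\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\O{\mathcal O}
\def\K{\mathcal K}
\def\V{\mathcal V}
\def\si{\sigma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\numberwithin{equation}{section}

\begin{document}
\title[NLS ground state at the endpoint powers]{The ground state of the
nonlinear Schr\"odinger equation at the endpoint powers:
Borel summation and sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground state of the nonlinear Schr\"odinger equation when the
power $2\si+1$ approaches either end of its range. As $\si\to0$, we expand it
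around the Gausson to all orders in the Schwartz space, with Gevrey bounds on
the remainders. In every dimension $d\ge2$, we compute the asymptotic behavior
of the coefficients and show that the series diverges, while its Borel sum is
the ground state. At the critical power, for $d\ge3$, we obtain two-sided
pointwise bounds on the distance to the Aubin--Talenti soliton, and hence the
exact rates of convergence in $L^\infty$, $\dot H^1$ and, for $d\ge5$, $H^1$.
For $d=2$, we show that the maximum of the ground state is not monotone in $\si$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the dependence on $\si$ of the ground state of
\begin{equation}\label{eq:u}
\Delta u+\frac1\si\left(|u|^{2\si}-1\right)u=0,\quad x\in\R^d,\quad 0<\si<\si_*,
\end{equation}
where $\si_*=\frac2{d-2}$ if $d\ge3$ and $\si_*=\infty$ if $d\le 2$. Up to a
dilation, this is the equation $-\Delta\phi+\phi=|\phi|^{2\si}\phi$. It has
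exactly one positive radial solution $u_\si$ tending to zero at infinity
\cite{BL,Kwong}. This solution is smooth and strictly decreasing in $r=|x|$, and
$-u_\si'/u_\si\to\si^{-1/2}$ as $r\to\infty$. We write $\alpha(\si)=u_\si(0)>1$.

Wang and Zhang \cite{WZ} proved that, as $\si\to0$, $u_\si$ converges to the
Gausson
\[
u_0(x)=e^{(d-|x|^2)/2},
\]
which solves $\Delta u+u\ln u^2=0$. Carles, Chauleur, Ferriere and Pelinovsky
\cite[Theorem~2.2]{CCFP} found the first corrector $\mu_0$. They showed that
$u_\si=u_0+\si\mu_0+o(\si)$ in $\mathcal C^\infty_{\rm loc}$ and in $H^s$ for
$s<1$. They expected the error to be $\O(\si^2)$, proved this for $d=1$, and
identified the lack of a uniform lower bound on $u_\si$ as an obstacle for
$d\ge2$. We obtain this lower bound, and the expansion to all orders. We then
answer the two questions that such an expansion raises: for $d\ge2$ the series
does not converge, but it still determines $u_\si$.

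For $d\ge3$ and $\si\to\si_*$, a rescaling of $u_\si$ converges to the
Aubin--Talenti soliton. Uniform convergence and the blow-up rate of $\alpha$ are
due to Gazzola and Serrin \cite{GS} and to Gazzola, Peletier, Pucci and Serrin
\cite{GPPS}. In \cite[Theorem~2.3 and Proposition~5.1]{CCFP}, the convergence is
proved in $H^1$ for $d\ge5$, without a rate, and the error in $L^\infty$ is
bounded by $|\ln(\si_*-\si)|^{2-d}$. We determine the exact order of the error
in these norms. We also treat the endpoint $\si\to\infty$ for $d=2$.

Some of our tools are classical. Formal expansions in the exponent of a
nonlinearity were developed in \cite{BMPS}. Deriving the growth of coefficients
from an exponentially small jump is the method of Bender and Wu \cite{BW}, known
in summability theory as the Cauchy--Heine transform \cite{Balser}. The idea of
computing such a jump near a complex singular point of the leading profile is
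found in \cite{KS}. The upper bound by a soliton in Section~\ref{sec:crit}
follows an idea of Atkinson and Peletier \cite{AP}.

The results are stated in Section~\ref{sec:main}. Sections~\ref{sec:exp} and
\ref{sec:borel} deal with $\si\to0$, and Section~\ref{sec:crit} with
$\si\to\si_*$.

\smallskip
{\bf Notations.} Unless stated otherwise, the positive constants $c,C$ and those
implied by $\lesssim$, $\asymp$, $\O$ depend only on $d$. We set
$\jp x=(1+|x|^2)^{1/2}$ and identify a radial function with its profile.

\section{Main results}\label{sec:main}

\subsection{The limit $\si\to0$}
The remainders will be measured with the weight
\[
\varpi(x)=\frac{|x|^2}{1+\sqrt\si\,|x|},
\]
which satisfies $\varpi(x)\ge|x|-1$ when $\si\le1$.

\begin{theorem}\label{th:exp}
Let $d\ge1$. There exist polynomials $Q_k$, with $\deg Q_k\le2k$, and constants
$\si_0,c,A>0$ with the following property. For each $\gamma\in\N^d$ there is
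$C_\gamma$ such that, for all $N\ge0$, $\si\in(0,\si_0]$ and $x\in\R^d$,
\begin{equation}\label{eq:gevrey}
\Big|\partial_x^\gamma\Big(u_\si(x)-u_0(x)\sum_{k<N}\si^kQ_k(|x|^2)\Big)\Big|
\le C_\gamma A^NN!\,\si^Ne^{-c\varpi(x)}.
\end{equation}
We have $Q_0=1$, $Q_1(s)=\frac1{12}\left[d(d-4)+4(1-d)s+s^2\right]$, and
\begin{equation}\label{eq:alpha}
\ln\alpha(\si)=\frac d2+\frac{d(d-4)}{12}\si+\frac{d(7d^2-38d+76)}{270}\si^2+\O(\si^3).
\end{equation}
\end{theorem}

Since $\mu_0=u_0Q_1$, the case $N=2$ gives the error $\O(\si^2)$ expected in
\cite{CCFP}, in every Schwartz seminorm. In the borderline dimension $d=4$, where
$\alpha'(0)=0$, we get $\alpha(\si)=e^2(1+\frac8{15}\si^2+\O(\si^3))$.

For $d=1$, the formula $u_\si=(1+\si)^{1/(2\si)}\cosh(\sqrt\si x)^{-1/\si}$
shows that the series converges at each $x$ for small $\si$. No other dimension
has this property. Let
\[
\Phi(r)={}_1F_1\left(-\tfrac12;\tfrac d2;r^2\right)
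\]
be Kummer's function. We have $\Phi(0)=1$, and $\Phi$ has exactly one positive
zero because its other Taylor coefficients in $r^2$ are negative.

\begin{theorem}\label{th:borel}
Let $d\ge2$ and $R>0$. There exist $\si_1,C_R>0$ such that the following holds,
uniformly in $r\in[0,R]$.
\begin{enumerate}
\item[(i)] As $k\to\infty$,
\[
Q_k(r^2)=\mathfrak c_d\,\frac{\Gamma(k+\frac d2-1)}{(2\pi)^k}
\left[\Phi(r)\cos\frac{(2k-d)\pi}4+o(1)\right],
\]
where
\[
\mathfrak c_d=\frac{(d-1)e^{1-d}}{2\,\Gamma(d/2)}\Big(\frac\pi2\Big)^{\frac d2-1}.
\]
In particular, $\sum\si^kQ_k(r^2)$ diverges for every $\si\ne0$ if
$\Phi(r)\neq0$, and $\alpha$ is not analytic at $\si=0$.
\item[(ii)] For $N\ge1$ and $0<\si\le\si_1/2$,
\[
\Big|\frac{u_\si(r)}{u_0(r)}-\sum_{k<N}\si^kQ_k(r^2)\Big|
\le C_R\,\Gamma\Big(N+\frac d2-1\Big)\Big(\frac\si{2\pi}\Big)^N.
\]
\item[(iii)] The function $\mathcal B(z,r)=\sum_{k\ge0}Q_k(r^2)z^k/k!$ extends
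holomorphically to the strip $|\IM z|<2\pi$, and for $0<\si<\si_1$,
\[
u_\si(r)=u_0(r)\int_0^\infty e^{-\tau}\mathcal B(\si\tau,r)\,\dd\tau .
\]
\end{enumerate}
\end{theorem}

By (i), the factorial in \eqref{eq:gevrey} is necessary, and the dependence on
$N$ in (ii) is optimal. Stopping at $N=\lfloor2\pi/\si\rfloor$ leaves an error
$\O(\si^{(3-d)/2}e^{-2\pi/\si})$ on $[0,R]$. Note that
Theorem~\ref{th:borel}, unlike Theorem~\ref{th:exp}, is only locally uniform in
$x$.

\subsection{The limit $\si\to\si_*$}
Following \cite{CCFP}, let $u_\si(r)=\alpha w_\si(\rho)$ with
$\rho=\alpha^\si r/\sqrt\si$. With $p=2\si+1$ and $\epsilon=\alpha^{-2\si}$,
\begin{equation}\label{eq:w}
w_\si''+\frac{d-1}\rho w_\si'+w_\si^p=\epsilon w_\si,\quad w_\si(0)=1,\quad w_\si'(0)=0.
\end{equation}
For $d\ge3$, let $\eta=\si_*-\si$ and $w_*(\rho)=(1+a\rho^2)^{-1/\si_*}$, with
$a=\frac1{d(d-2)}$. Set $\vartheta(x)=1$ for $x\ge1$ and, for $0<x\le1$,
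\[
\vartheta(x)=x\quad(d=3),\qquad \vartheta(x)=x^2\ln\frac ex\quad(d=4),\qquad
\vartheta(x)=x^2\quad(d\ge5).
\]
Finally, let $\Theta(\rho)=\vartheta(\sqrt\epsilon\jp\rho)$.

\begin{theorem}\label{th:crit}
Let $d\ge3$. There is $\rho_0>0$ such that, for $\eta$ small enough,
$\vartheta(\sqrt\epsilon)\asymp\eta$ and
\begin{align}
|w_\si-w_*|+\jp\rho|w_\si'-w_*'|&\le C\,\Theta\,w_*\quad\text{for }\rho\ge0,\label{eq:up}\\
w_*-w_\si&\ge c\,\Theta\,w_*\quad\text{for }\rho\ge\rho_0.\label{eq:low}
\end{align}
In particular, $\|w_\si-w_*\|_{L^\infty}\asymp\|w_\si-w_*\|_{W^{1,\infty}}\asymp\eta$,
\[
\|\nabla(w_\si-w_*)\|_{L^2}\asymp
\begin{cases}
\eta^{1/2},&d=3,\\
\eta^{1/2}|\ln\eta|^{-1/2},&d=4,\\
\eta^{3/4},&d=5,\\
\eta|\ln\eta|^{1/2},&d=6,\\
\eta,&d\ge7,
\end{cases}
\]
and
\[
\|w_\si-w_*\|_{H^1}\asymp
\begin{cases}
\eta^{(d-4)/4},&5\le d\le7,\\
\eta|\ln\eta|^{1/2},&d=8,\\
\eta,&d\ge9.
\end{cases}
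\]
\end{theorem}

The relation between $\epsilon$ and $\eta$ is known in a sharper form
\cite{GPPS}. The new points are \eqref{eq:up}, \eqref{eq:low} and the rates.

\begin{theorem}\label{th:plane}
Let $d=2$. As $\si\to\infty$,
\[
\ln\alpha(\si)=\frac12-\frac{\ln\si}{2\si}+\O\Big(\frac1\si\Big).
\]
Thus $\alpha$ tends to $\sqrt e$ from below. Since $\alpha(0^+)=e$, it is not
monotone on $(0,\infty)$.
\end{theorem}

Hence the decrease observed numerically for $d=2$ in \cite[Figure~1]{CCFP} does
not persist for large $\si$. A similar expansion is known for the Lane--Emden
problem on bounded planar domains \cite{GILY}. We do not determine the shape of
$\alpha$ between the endpoints.

\section{The limit $\si\to0$: expansion to all orders}\label{sec:exp}

\subsection{An equation for the logarithmic derivative}
In this section, primes on functions of $s=r^2$ denote derivatives in $s$. Let
\[
m(s)=-\frac{\partial_ru_\si}{r\,u_\si},\qquad z(s)=\frac{u_\si^{2\si}-1}\si .
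\]
The function $m$ is smooth and positive on $[0,\infty)$. Equation \eqref{eq:u}
reads $2sm'+dm-sm^2=z$, and $z'=-m(1+\si z)$. Eliminating $z$ gives
\begin{equation}\label{eq:m}
\mathcal N(m):=-2sm''-(d+2)m'+m\left[2(1-\si)sm'+(1-\si d)m-1+\si sm^2\right]=0.
\end{equation}
Since $z(0)=dm(0)$, we recover $u_\si$ from
\begin{equation}\label{eq:U}
u_\si=\mathcal U[m]:=\exp\left(\frac{\ln(1+\si d\,m(0))}{2\si}-\frac12\int_0^sm\right).
\end{equation}
The operator $2s\partial_s^2+(d+2)\partial_s$ is half the radial Laplacian on
$\R^{d+2}$. We may therefore use the maximum principle, with $s=0$ as an
interior point.

\begin{lemma}\label{lem:apriori}
If $0<\si<\frac1{2d+4}$, then $\frac12(1+\si s)^{-1/2}\le m\le2$, and
\[
e^{-|x|^2}\le u_\si(x)\le e^{d-\varpi(x)/4}.
\]
\end{lemma}

\begin{proof}
Let $\varphi=(1+\si s)^{-1/2}$. Since $m/\varphi\to1$ at infinity, $m$ attains
its maximum. At that point \eqref{eq:m} gives $(1-\si d)m\le1$, so $m\le2$.

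Suppose that $\theta=\inf m/\varphi\le\frac12$. This infimum is attained. We have
$\varphi''\ge0$, $0\le-\varphi'\le\si\varphi/2$, $\varphi\le1$ and
$\si s\varphi^2\le1$. At a point where $m=\theta\varphi$, it follows that
\[
0=\mathcal N(m)\le m\left[\tfrac12(d+2)\si+\theta-1+\theta^2\right]<0,
\]
which is absurd. The bounds on $u_\si$ follow from \eqref{eq:U}.
\end{proof}

\subsection{The formal solution}
Let $D=2s\partial_s+1$ and $\mathcal A=D-2s\partial_s^2-(d+2)\partial_s$. For
$m=1+n$, equation \eqref{eq:m} becomes
\begin{equation}\label{eq:n}
\mathcal An=-n\,Dn+\si(1+n)\left[2sn'+d(1+n)-s(1+n)^2\right].
\end{equation}
As $\mathcal As^j=(2j+1)s^j-j(2j+d)s^{j-1}$, the operator $\mathcal A$ is
invertible on polynomials and preserves the degree. So \eqref{eq:n} has a unique
formal solution $n=\sum_{k\ge1}\si^kn_k$ with polynomial coefficients, and
$\deg n_k\le k$. The first two coefficients are
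\[
n_1=\frac{2(d-1)-s}3,\qquad
n_2=\frac{4(d-1)(13d-19)-68(d-1)s+18s^2}{135}.
\]
We define the $Q_k$ by the formal identity $\mathcal U[1+n]=u_0\sum\si^kQ_k$.
This gives $\deg Q_k\le2k$, the stated values of $Q_0$ and $Q_1$, and the
coefficients in \eqref{eq:alpha}.

\begin{lemma}\label{lem:formal}
There is $C_0\ge50d$ with the following property. Let $K\ge1$ and
$\tilde m=1+\sum_{k=1}^K\si^kn_k$. For complex $\si,s$ with $C_0K|\si|\le1$ and
$|s|\le2dK$,
\[
|\tilde m-1|+|2s\tilde m'|\le\tfrac1{50},\qquad
|\mathcal N(\tilde m)|\le C(C_0K|\si|)^{K+1}.
\]
\end{lemma}

\begin{proof}
We use the algebra norm $\|\sum p_js^j\|=\sum|p_j|(2dK)^j$, for which
$\|Dp\|=\|p\|+\|2sp'\|$. Write $\mathcal A=(I-B)D$, where
$Bs^j=\frac{j(2j+d)}{2j+1}s^{j-1}$. On polynomials of degree at most $K$ we have
$\|B\|\le\frac12$, hence $\|D\mathcal A^{-1}\|\le2$.

By \eqref{eq:n}, the series $X=\sum_k\|Dn_k\|\si^k$ is then bounded,
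coefficientwise up to order $K$, by $2X^2+8dK\si(1+X)^3$. Let
$Y(\tau)=\sum Y_k\tau^k$ be the analytic solution of $Y=2Y^2+2\tau(1+Y)^3$ with
$Y(0)=0$. By induction, $\|Dn_k\|\le Y_k(4dK)^k$ for $k\le K$. The first estimate
follows if we choose $C_0$ such that $Y(4d/C_0)\le\frac1{50}$.

On the disc $C_0K|\si|\le1$ we then have $\|\mathcal N(\tilde m)\|\le C$. Since
$\mathcal N(\tilde m)$ is divisible by $\si^{K+1}$, Schwarz's lemma gives the
second estimate.
\end{proof}

The function $\mathcal U[\tilde m]$ is holomorphic in $\si$ on this disc, and its
Taylor coefficients of order $k\le K$ are the $u_0Q_k$. Moreover,
\begin{equation}\label{eq:Ubound}
|\mathcal U[\tilde m]|\le Ce^{-\RE s/2+|s|/100}\quad\text{for }|s|\le2dK .
\end{equation}
Given $k$ and $x\in\R^d$, take $K=k+\lceil(|x|+1)^2\rceil$. Apply Cauchy's
estimates in $\si$, and in $x$ on the complex ball of radius $1$. Since
$K^k\le16^kk!\,e^{K/16}$, we obtain $A_1\ge1$, independent of $\gamma$, such that
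\begin{equation}\label{eq:Qk}
\left|\partial_x^\gamma\left(u_0Q_k(|x|^2)\right)\right|
\le C_\gamma(C_0K)^ke^{-|x|^2/4}\le C'_\gamma A_1^kk!\,e^{-|x|^2/8}.
\end{equation}

\subsection{Proof of Theorem~\ref{th:exp}}
Let $c_1=\min(\frac1{eC_0},\frac1{2A_1})$. For small $\si>0$, set
\[
K=\lfloor c_1/\si\rfloor,\qquad S_K=u_0\sum_{k\le K}\si^kQ_k .
\]
We claim that, with $c$ independent of $\gamma$,
\begin{equation}\label{eq:expsmall}
|\partial^\gamma(u_\si-S_K)|\le C_\gamma e^{-c/\si}e^{-c\varpi}.
\end{equation}

\emph{Uniform estimate.} On $[0,2dK]$, Lemma~\ref{lem:apriori} gives
$m\ge\frac13$. The difference $f=m-\tilde m$ solves
\[
\mathcal Lf:=-2sf''-(d+2)f'+2(1-\si)smf'+qf=-\mathcal N(\tilde m),
\]
where, by Lemma~\ref{lem:formal},
\[
q=2(1-\si)s\tilde m'+(1-\si d)(m+\tilde m)-1+\si s(m^2+m\tilde m+\tilde m^2)\ge\tfrac14 .
\]
For $\beta=\frac1{4(d+2)}$ we have $\mathcal Le^{\beta s}\ge0$. Since $|f|\le4$
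and $|\mathcal N(\tilde m)|\le Ce^{-K}$, the maximum principle yields
\[
|f(s)|\le Ce^{-K}+4e^{\beta(s-2dK)},\quad 0\le s\le2dK .
\]
By \eqref{eq:U}, it follows that $|u_\si-\mathcal U[\tilde m]|\le Ce^{-c/\si}$
for $s\le dK$. In the same region, \eqref{eq:Ubound} and Cauchy's estimates give
$|\mathcal U[\tilde m]-S_K|\le Ce^{-K}$. For $s\ge dK$ we have $\varpi\ge c/\si$,
so $u_\si$ and $S_K$ are both $\O(e^{-c/\si})$ by Lemma~\ref{lem:apriori} and
\eqref{eq:Qk}. Hence $\|u_\si-S_K\|_{L^\infty}\le Ce^{-c/\si}$.

\emph{Derivatives.} The function $\ell=\ln u_\si$ satisfies
\[
\Delta\ell=-|\nabla\ell|^2-\frac{e^{2\si\ell}-1}\si,\qquad
-|x|^2\le\ell\le d,\qquad|\nabla\ell|\le2|x| .
\]
Interior elliptic estimates on unit balls show, by induction, that each
derivative of $\ell$ is bounded by a polynomial in $|x|$, uniformly in $\si$.
Therefore $|\partial^\gamma u_\si|\le C_\gamma e^{-\varpi/8}$. By \eqref{eq:Qk},
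$S_K$ obeys the same bound. We get \eqref{eq:expsmall} by applying the inequality
\[
\|\partial^\gamma g\|_{L^\infty}\le C_\gamma\|g\|_{L^\infty}^{1/2}\|g\|_{\mathcal C^{2|\gamma|}}^{1/2}
\]
to $g=u_\si-S_K$ on unit balls.

\emph{Conclusion.} We have $e^{-c/\si}\le N!(\si/c)^N$. So it remains to
estimate, with \eqref{eq:Qk}, the terms of the series whose index lies between
$N$ and $K$. If $N\le K$, then $A_1\si K\le\frac12$ gives
\[
\sum_{N\le k\le K}(A_1\si)^kk!\le2(A_1\si)^NN!.
\]
If $K<k<N$, then $\si k>c_1$, hence $\si^kk!\le c_1^{-N}\si^NN!$, and there are
fewer than $2^N$ such terms. This proves \eqref{eq:gevrey}. \qed

\section{The limit $\si\to0$: divergence and Borel summation}\label{sec:borel}

Let $d\ge2$. We continue the ground state to a small half-disc in $\RE\si\ge0$,
and construct a second family of solutions on the opposite half-disc. We then
compute the difference of the two families on the imaginary axis.

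\subsection{The amplitude as independent variable}
Write $u=(1+\si)^{1/(2\si)}e^{-t(r)}$. The radial form of \eqref{eq:u} is
\begin{equation}\label{eq:t}
t''+\frac{d-1}rt'=(t')^2+\frac{(1+\si)e^{-2\si t}-1}\si,\quad t(0)=-b,\quad t'(0)=0.
\end{equation}
The Gausson corresponds to $\si=0$, $b=b_0:=\frac{d-1}2$, and
$t=\frac12(r^2-d+1)$. For each $R$, the solution $t(r;b,\si)$ is holomorphic in a
complex neighborhood of $[0,R]\times\{(b_0,0)\}$.

Now take $t$ as the variable. Let $y=\dd t/\dd r$, $G=(1-e^{-2\si t})/\si$ and
$E=y^2-G$. Equation \eqref{eq:t} becomes
\begin{equation}\label{eq:sys}
\frac{\dd E}{\dd t}=2E-2(d-1)\frac yr,\qquad\frac{\dd r}{\dd t}=\frac1y,\qquad y^2=G+E.
\end{equation}
On any compact interval of $t>0$, the solution of \eqref{eq:t} gives a solution
$(E^{\rm in},r^{\rm in})(t;b,\si)$ of \eqref{eq:sys}, holomorphic near $(b_0,0)$.

At $(b_0,0)$, the function $v=-\partial_bt$ solves $\Delta v-2rv'+2v=0$ with
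$v(0)=1$, so $v=\Phi$. Thus, with $r^2=2t+d-1$,
\[
\partial_br^{\rm in}=\Phi/r,\qquad\partial_bE^{\rm in}=2(\Phi-r\Phi').
\]
As $r\to\infty$, Kummer's function satisfies
$\Phi\sim-\frac{\Gamma(d/2)}{2\sqrt\pi}r^{-d-1}e^{r^2}$ and $\Phi'\sim2r\Phi$.
Hence, at $(b_0,0)$ and as $t\to\infty$,
\begin{equation}\label{eq:omega}
r^{d-1}e^{-2t}\partial_bE^{\rm in}\to\omega:=\frac{2\Gamma(d/2)e^{d-1}}{\sqrt\pi},
\qquad\frac{\partial_br^{\rm in}}{\partial_bE^{\rm in}}\to0 .
\end{equation}

\subsection{Solutions for large $t$}
Let $\lambda_\pm=e^{\pm i\pi/4}$, and define
\[
\V=\{\zeta\in\C:|\IM\zeta|\le\RE\zeta\},\qquad
\K=\{\zeta\in\C:|\IM\zeta|\le\pi+|\RE\zeta|\}.
\]
The set $\K$ is star-shaped about $0$, and the only zeros of $1-e^{-2\zeta}$ in
$\K$ are $0$ and $\pm i\pi$. For $t\in\V\setminus\{0\}$ with
$\zeta=\si t\in\K\setminus\{\pm i\pi\}$, we can therefore define
\[
y_0=\sqrt{2t}\Big(\frac{1-e^{-2\zeta}}{2\zeta}\Big)^{1/2},\quad
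r_0=\int_0^t\frac{\dd t'}{y_0},\quad m_0=\frac{y_0}{r_0},\quad\Lambda=\frac1{|y_0r_0|}.
\]
The second square root in $y_0$ is the branch equal to $1$ at $\zeta=0$. We have
$y_0^2=G$ and $|m_0/G|=\Lambda$. We also set
$\delta=\min(1,|\zeta-i\pi|,|\zeta+i\pi|)$.

Let $T\ge1$ and $|\si|\le1/T$. We call a closed convex set $\Omega$
\emph{admissible}, with direction $\lambda\in\{\lambda_+,\lambda_-\}$, if
\[
T\in\Omega\subset T+\V,\quad\Omega+\lambda\R_+\subset\Omega,\quad
\si\Omega\subset\K,\quad\delta\ge|\si|T/2\ \text{ on }\Omega .
\]

\begin{lemma}\label{lem:geom}
On an admissible set, with absolute constants,
\[
\Lambda\lesssim\frac1{|t|\delta^{1/2}}\lesssim\frac1T,\qquad
\Big|\frac{y_0'}{y_0}\Big|+\Big|\frac{m_0'}{m_0}\Big|\lesssim\frac1T,\qquad
|r_0|\gtrsim\sqrt T,
\]
and $\int_T^t|y_0|^{-1}|\dd t'|\lesssim|r_0(t)|$, the integral being taken along
the segment.
\end{lemma}

\begin{proof}
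For $\si=0$ we have $y_0=r_0=\sqrt{2t}$, and the claims are clear. Otherwise let
$S=\sqrt\si\,r_0$, so that $\cosh S=e^\zeta$ and $\tanh S=\sqrt\si\,y_0$. On $\K$,
\begin{equation}\label{eq:tanh}
|\tanh S|^2=|1-e^{-2\zeta}|\asymp\min(1,|\zeta|)\,\delta\,\max(1,e^{-2\RE\zeta}).
\end{equation}
The function $|S|$ is continuous on $\K$. It vanishes only at $0$, because
$\cosh S=e^\zeta$. Up to sign, $S=\int_0^\zeta(1-e^{-2\zeta'})^{-1/2}\dd\zeta'$.
So $|S|\sim|\zeta|$ as $\RE\zeta\to+\infty$ in $\K$. As $\RE\zeta\to-\infty$, $S$
stays bounded and $\cosh S\to0$. Therefore
\[
|S|\asymp|\zeta|^{1/2}\quad(|\zeta|\le1),\qquad
|S|\asymp\max(1,\RE\zeta)\quad(|\zeta|\ge1).
\]
Since $|\si|T\le\min(1,|\zeta|)$, this gives the bound on $|r_0|$.

Together with \eqref{eq:tanh}, it also gives
$|S\tanh S|\gtrsim|\zeta|\delta^{1/2}$, which is the first bound on $\Lambda$. If
$\delta=1$, then $|t|\delta^{1/2}\ge T$. If $\delta<1$, then $|\zeta|\ge2$ and
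$|t|\delta^{1/2}\ge2\delta/|\si|\ge T$.

Next, $y_0'/y_0=\si/(e^{2\zeta}-1)$, and
$|e^{2\zeta}-1|\gtrsim\min(1,|\zeta|)\delta\gtrsim|\si|T$. Also
$|r_0'/r_0|=\Lambda$. This bounds the logarithmic derivatives.

Finally, integrate $1/|\tanh S|$ along the segment from $\si T$ to $\zeta$, using
\eqref{eq:tanh}. The singularities of the integrand are inverse square roots. The
result is $\O(|\zeta|^{1/2})$ if $|\zeta|\le1$, and $\O(1+|\zeta|)$ if
$\RE\zeta\ge0$. It is $\O(1)$ if $\RE\zeta\le0$, because the integrand decays
exponentially in the left part of $\K$. In each case it is $\O(|S|)$.
\end{proof}

Given $\xi\in\C$ with $|\xi|\le1$, and a function $E$ on $\Omega$, let
\begin{gather*}
y=y_0\Big(1+\frac EG\Big)^{1/2},\qquad r(t)=r_0(T)+\xi+\int_T^t\frac{\dd t'}y,\\
\mathcal TE(t)=2(d-1)\int_{t+\lambda\R_+}e^{-2(t'-t)}\frac{y(t')}{r(t')}\,\dd t'.
\end{gather*}

\begin{lemma}\label{lem:outer}
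Let $T$ be large, depending only on $d$, and let $\Omega$ be admissible. Among
the functions which are continuous on $\Omega$, holomorphic in its interior, and
satisfy $|E|\le2d|m_0|$, the map $\mathcal T$ has a unique fixed point. This
fixed point solves \eqref{eq:sys}, and
\begin{equation}\label{eq:yr}
y=y_0(1+\O(\Lambda)),\qquad r=r_0(1+\O(T^{-1/2})).
\end{equation}
\end{lemma}

\begin{proof}
We use the norm $\|E\|=\sup|E/m_0|$. If $\|E\|\le2d$, then $|E/G|\le2d\Lambda$.
By Lemma~\ref{lem:geom}, $|r-r_0|\le1+C|r_0|/T$, and \eqref{eq:yr} follows. That
lemma also gives $|m_0(t+\lambda\tau)|\le e^{C\tau/T}|m_0(t)|$. Hence
\[
\|\mathcal TE\|\le\frac{2(d-1)(1+CT^{-1/2})}{\sqrt2-C/T}\le2d .
\]
For two functions $E_1,E_2$ in the ball, the same estimates give
\[
\frac{|y_1-y_2|}{|y_0|}+\frac{|r_1-r_2|}{|r_0|}\le\frac CT\|E_1-E_2\|.
\]
So $\mathcal T$ is a contraction. Differentiating $E=\mathcal TE$ gives
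\eqref{eq:sys}.
\end{proof}

By uniqueness, the fixed point on $\Omega$ restricts to the fixed point on the
ray $T+\lambda\R_+$.

\subsection{Matching}
Choose $\lambda=\lambda_-$ when $\si$ lies in the closed first or third quadrant,
and $\lambda=\lambda_+$ when it lies in the closed second or fourth quadrant. Then
$\si\lambda\in\V\cup(-\V)$. Since $|\si|T\le1$, the ray $T+\lambda\R_+$ is
admissible.

On each quadrant, the value $E(T)$ of the fixed point is continuous in
$(\xi,\si)$, including at $\si=0$, and holomorphic in the interior. Indeed, the
iterates $\mathcal T^j0$ have these properties by dominated convergence, and
their values at $T$ converge uniformly.

For real $\si$, the whole cone $T+\V$ is admissible, and on it $\mathcal T$ does
not depend on $\lambda$, by Cauchy's theorem. So the two choices of $\lambda$
give the same $E(T)$ when $\si$ is real. By Morera's theorem we obtain two
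functions $E(T)=\mathcal E^\pm(\xi,\si)$, continuous for $|\xi|\le1$,
$|\si|\le1/T$, $\pm\RE\si\ge0$, and holomorphic in the interior. They commute
with complex conjugation and they agree at $\si=0$. There $m_0=1$, so
$|\mathcal E^\pm(\xi,0)|\le2d$, and $|\partial_\xi\mathcal E^\pm(\xi,0)|\le4d$
for $|\xi|\le\frac12$.

Consider the matching functions
\[
F^\pm(b,\si)=E^{\rm in}(T;b,\si)-\mathcal E^\pm\left(r^{\rm in}(T;b,\si)-r_0(T),\si\right).
\]
The Gausson gives the fixed point $E\equiv d-1$, with
$\xi=\sqrt{2T+d-1}-\sqrt{2T}$. Hence $F^\pm(b_0,0)=0$. By \eqref{eq:omega},
$\partial_bF^\pm(b_0,0)\ne0$ if $T$ is large. \emph{We fix such a $T$ from now
on.}

By Rouch\'e's theorem, for small $\si$ with $\pm\RE\si\ge0$, the function
$F^\pm(\cdot,\si)$ has a unique zero $b^\pm(\si)$ near $b_0$. The residue formula
for this zero shows that $b^\pm$ is continuous on a closed half-disc and
holomorphic inside. Moreover $b^\pm(0)=b_0$ and
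$b^\pm(\bar\si)=\overline{b^\pm(\si)}$.

For $\si>0$, the number $b^+(\si)$ is real. The fixed point on the cone is then
real on $[T,\infty)$, with $y>0$ and $r\to\infty$. It extends the solution of
\eqref{eq:t} to all $r\ge0$, with $t\to\infty$. The corresponding $u$ is positive
and tends to zero, so it is $u_\si$ by uniqueness:
\begin{equation}\label{eq:ident}
u_\si(r)=(1+\si)^{1/(2\si)}e^{-t(r;b^+(\si),\si)}.
\end{equation}

\subsection{The jump on the imaginary axis}
We write $[f]=f^+-f^-$.

\begin{proposition}\label{prop:jump}
As $\kappa\to0^+$,
\[
[b](i\kappa)\sim\frac{(d-1)\pi^{d-1}e^{1-d}}{2\,\Gamma(d/2)}\,
e^{i\pi(d-2)/4}\,\kappa^{1-d/2}e^{-2\pi/\kappa}.
\]
\end{proposition}

\begin{proof}
Let $\si=i\kappa$. Then $G$ vanishes at $t_0=\pi/\kappa$, and we set
$t_1=t_0-T$. The half-strips
\[
\Omega^\pm=[T,t_1]+\lambda_\mp\R_+
\]
are admissible. They pass below and above $t_0$ respectively. Let
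$(E^\pm,r^\pm,y^\pm)$ be the solutions given by Lemma~\ref{lem:outer}, with the
values of $\xi$ determined by $b^\pm(i\kappa)$. On the common side $[T,t_1]$,
they continue the solutions $(E^{\rm in},r^{\rm in})(\cdot\,;b^\pm,i\kappa)$. We
evaluate
\[
J=(r^+)^{d-1}e^{-2t}[E]
\]
at $t=t_1$ in two ways.

\smallskip
\emph{Step 1: the integral equation near $t_0$.} On $(0,t_0)$ we have
$y_0=e^{-i\kappa t/2}(2\sin(\kappa t)/\kappa)^{1/2}$, so
\[
r_*:=r_0(t_0)=\kappa^{-1/2}\int_0^\pi\frac{e^{i\theta/2}}{\sqrt{2\sin\theta}}\,\dd\theta
=\pi e^{i\pi/4}\kappa^{-1/2}.
\]
Fix $\tau$ on the ray $-T+\lambda_\mp\R_+$, and let $t=t_0+\tau$. As $\kappa\to0$,
\[
y_0(t)\to-i\sqrt{-2\tau},\qquad r_0(t)=r_*+\O_\tau(1),\qquad\Lambda(t)=\O_\tau(\kappa^{1/2}),
\]
with the principal square root. Along the path from $T$ to $t_1$ to $t$,
Lemma~\ref{lem:geom} and \eqref{eq:tanh} give
$\Lambda/|y_0|\lesssim|t'|^{-3/2}\delta^{-1}$. The integral of this bound is
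$\O_\tau(1)$, so $r^\pm(t)=r_*+\O_\tau(1)$. Therefore
$r_*y^\pm/r^\pm\to-i\sqrt{-2\tau}$. This convergence is dominated by
$Ce^{C|\tau+T|/T}$, by Lemma~\ref{lem:geom}. From $E^\pm=\mathcal TE^\pm$ we get
\[
r_*E^\pm(t_1)\to2(d-1)e^{-2T}\int_{-T+\lambda_\mp\R_+}e^{-2\tau}\left(-i\sqrt{-2\tau}\right)\dd\tau .
\]
We deform both rays onto the real axis. For $x>0$, the factor $-i\sqrt{-2\tau}$
equals $\pm\sqrt{2x}$ at $\tau=x\mp i0$. Hence
\[
r_*[E](t_1)\to4(d-1)e^{-2T}\int_0^\infty e^{-2x}\sqrt{2x}\,\dd x=(d-1)\sqrt\pi\,e^{-2T},
\]
that is,
\begin{equation}\label{eq:J1}
J(t_1)\sim(d-1)\sqrt\pi\,r_*^{d-2}e^{-2\pi/\kappa}.
\end{equation}

\emph{Step 2: propagation along $[T,t_1]$.} Let
$P=(r^+)^{d-1}e^{-2t}y_0^3[r]$. Subtracting the two systems \eqref{eq:sys}, and
using $[y]=[E]/(y^++y^-)$, we find
\begin{align*}
J'&=-\frac{(d-1)[y]}{r^+y^+(y^++y^-)}\,J+\frac{2(d-1)y^-}{r^+r^-y_0^3}\,P,\\
P'&=\Big(-2+\frac{d-1}{r^+y^+}+\frac{3y_0'}{y_0}\Big)P-\frac{y_0^3}{y^+y^-(y^++y^-)}\,J .
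\end{align*}
By \eqref{eq:yr} and Lemma~\ref{lem:geom},
\[
|J'|\le C\Lambda^2(|J|+|P|),\qquad P'=(-2+\O(1/T))P+\O(|J|).
\]
The second equation gives $|P(t)|\le C(|P(T)|+\sup_{[T,t]}|J|)$. Since
$\Lambda^2\lesssim t^{-2}\delta^{-1}$, we have
\[
\int_{t_2}^{t_1}\Lambda^2\,\dd t\lesssim\frac1{t_2}+\kappa|\ln\kappa|
\quad\text{for }T\le t_2\le t_1 .
\]
The smoothness of $(E^{\rm in},r^{\rm in})$ gives $|J(T)|+|P(T)|\le C|[b]|$. By
Gr\"onwall's lemma, $|J|+|P|\le C|[b]|$ on $[T,t_1]$, and so
\[
|J(t_1)-J(t_2)|\le C\left(t_2^{-1}+\kappa|\ln\kappa|\right)|[b]| .
\]
For fixed $t_2$, we have $b^\pm(i\kappa)\to b_0$ as $\kappa\to0$, hence
\[
J(t_2)=\Big(\big(r^{d-1}e^{-2t}\partial_bE^{\rm in}\big)(t_2;b_0,0)+o(1)\Big)[b].
\]
Let $\kappa\to0$, and then $t_2\to\infty$. By \eqref{eq:omega},
$J(t_1)=(\omega+o(1))[b]$. Comparing with \eqref{eq:J1} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:borel}}
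For $r\in[0,R]$, let
\[
U^\pm(\si)=(1+\si)^{1/(2\si)}e^{-t(r;b^\pm(\si),\si)}/u_0(r).
\]
These functions are continuous on two closed half-discs of radius
$\si_1=\si_1(R)$, and holomorphic inside. By \eqref{eq:ident},
$U^+(\si)=u_\si(r)/u_0(r)$ for $\si>0$. The jump $j(\kappa)=[U](i\kappa)$
satisfies $j(-\kappa)=\overline{j(\kappa)}$. Since $-\partial_bt=\Phi$ at
$(b_0,0)$,
\begin{equation}\label{eq:j}
j(\kappa)=(\Phi(r)+o(1))\,[b](i\kappa)\quad\text{as }\kappa\to0^+,
\end{equation}
uniformly in $r$. Adding Cauchy's formulas for the two half-discs gives, for
$0<\si<\si_1$,
\begin{equation}\label{eq:CH}
U^+(\si)=\sum_{k\ge0}h_k\si^k-\frac1{2\pi}\int_{-\si_1}^{\si_1}\frac{j(\kappa)}{i\kappa-\si}\,\dd\kappa .
\end{equation}
The series comes from the two arcs, and $|h_k|\le C_R\si_1^{-k}$.

We insert the identity
\[
\frac1{i\kappa-\si}=\sum_{k<N}\frac{\si^k}{(i\kappa)^{k+1}}+\frac{\si^N}{(i\kappa)^N(i\kappa-\si)},
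\]
and use $|i\kappa-\si|\ge|\kappa|$ together with
\begin{equation}\label{eq:Gamma}
\int_0^\infty\kappa^{-k-d/2}e^{-2\pi/\kappa}\,\dd\kappa=\frac{\Gamma(k+\frac d2-1)}{(2\pi)^{k+\frac d2-1}},
\quad k\ge1 .
\end{equation}
By Proposition~\ref{prop:jump}, we obtain an asymptotic expansion of $U^+$ with
the remainder stated in (ii). By Theorem~\ref{th:exp}, its coefficients are the
$Q_k(r^2)$. This proves (ii), and shows that
\[
Q_k(r^2)=h_k-\frac1\pi\RE\int_0^{\si_1}\frac{j(\kappa)}{(i\kappa)^{k+1}}\,\dd\kappa .
\]

For any fixed $\kappa_0>0$, the range $\kappa\ge\kappa_0$ contributes
$\O(\kappa_0^{-k})$, which is negligible compared with \eqref{eq:Gamma}. So is
$h_k$. The asymptotic formula in (i) now follows from \eqref{eq:j},
Proposition~\ref{prop:jump} and the identity
\[
-\RE\left(e^{i\pi(d-2)/4}\,i^{-k-1}\right)=\cos\frac{(2k-d)\pi}4 .
\]
For at least one of any two consecutive values of $k$, this cosine has modulus at
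least $1/\sqrt2$. Hence the series diverges when $\Phi(r)\neq0$.

Finally,
\[
\mathcal B(z,r)=\sum_{k\ge0}\frac{h_kz^k}{k!}
-\frac1{2\pi}\int_{-\si_1}^{\si_1}\frac{j(\kappa)}{i\kappa}\,e^{z/(i\kappa)}\,\dd\kappa .
\]
The series is entire and bounded by $C_Re^{|z|/\si_1}$. The integral is
holomorphic for $|\IM z|<2\pi$ and bounded for real $z$. By Fubini's theorem,
$\int_0^\infty e^{-\tau}\mathcal B(\si\tau,r)\,\dd\tau$ equals the right-hand
side of \eqref{eq:CH}. This proves (iii). \qed

\section{The limit $\si\to\si_*$: sharp rates}\label{sec:crit}

In this section $w=w_\si$ and $f(w)=w^p-\epsilon w$. Recall that $0<w\le1$.

\subsection{A convexity property}
Let $d\ge3$, and take $\eta$ so small that $2\si(d-2)\ge3$, that is,
$(d-2)p\ge d+1$. Introduce
\[
H(\rho)=\rho^d\Big((w')^2+\frac{d-2}\rho ww'+\frac{d-2}dwf(w)\Big),\qquad V=w^{-\si_*},
\]
and regard $V$ as a function of $s=\rho^2$. The function corresponding to $w_*$
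is $V_*=1+as$. A direct computation from \eqref{eq:w} gives
\begin{gather}
H'(\rho)=\frac2d\rho^d|w'|\left((d-2)\eta w^p-2\epsilon w\right),\label{eq:H}\\
V_{ss}=\frac d{2(d-2)^2}\,\rho^{-d-2}HV^{d-1},\qquad V(0)=1,\quad V_s(0)=a(1-\epsilon).\label{eq:V}
\end{gather}
The function $H$ vanishes at $0$ and at infinity, and $w$ is decreasing. So $H'$
is first positive and then negative. It follows that $2\epsilon<(d-2)\eta$ and
$H\ge0$. Thus \emph{$V$ is convex in $s$}, and $V\ge1+a(1-\epsilon)s$. For small
$\eta$, this gives $w\le Cw_*$.

We can refine this bound. For $\rho\ge\epsilon^{-1/2}$ we have
$w^{2\si}\le C\epsilon^{3/2}\le\epsilon/2$. In this region we compare $w$ with
$e^{-\sqrt\epsilon\rho/2}$, which is a supersolution for $-\Delta+\epsilon/2$.
Also, $\rho^{d-1}|w'|\le\int_0^\rho\tau^{d-1}w^p\,\dd\tau$. We obtain, for all
$\rho\ge0$,
\begin{equation}\label{eq:decay}
w\le Cw_*e^{-\sqrt\epsilon\rho/4},\qquad|w'|\le C\rho\jp\rho^{-d}.
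\end{equation}

The identity $\int_0^\infty H'=0$ reads
\begin{equation}\label{eq:poho}
\frac{(d-2)\eta}{p+1}\int_0^\infty w^{p+1}\rho^{d-1}\dd\rho=\epsilon\int_0^\infty w^2\rho^{d-1}\dd\rho .
\end{equation}
Since $w\ge1-\rho^2/(2d)$, the left-hand side is of order $\eta$. By
\eqref{eq:decay}, we deduce $\eta\lesssim\vartheta(\sqrt\epsilon)$.

\subsection{Proof of Theorem~\ref{th:crit}}
On $(0,1]$, the function $\vartheta(x)/x$ is nondecreasing and
$\vartheta(x)\ge x^2$. Also $\vartheta(2x)\le4\vartheta(x)$ for all $x$.

\emph{Upper bound.} Integrating \eqref{eq:H} from $0$ gives
$H\lesssim\eta\rho^{d+2}$ for $\rho\le1$. Integrating from infinity and using
\eqref{eq:decay}, we get
\[
H(\rho)\lesssim\epsilon\int_\rho^\infty\tau^{3-d}e^{-\sqrt\epsilon\tau/4}\,\dd\tau
\lesssim\rho^{2-d}\Theta(\rho),\qquad1\le\rho\le\epsilon^{-1/2}.
\]
As long as $V\le2V_*$ and $\sqrt\epsilon\jp\rho\le1$, equation \eqref{eq:V}
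therefore gives $V_{ss}\lesssim\Theta\jp\rho^{-2}$. Integrating twice,
\begin{equation}\label{eq:VV}
|V_s-a|\le C\Theta,\qquad|V-V_*|\le C\Theta\rho^2 .
\end{equation}
By continuity, there is $c_1>0$ such that \eqref{eq:VV} holds for
$\rho\le\rho_1:=c_1\epsilon^{-1/2}$, together with $V_*/2\le V\le2V_*$ and
$V_s\ge a/2$. Since
\[
w=V^{-1/\si_*},\qquad w'=-\frac{2\rho}{\si_*}V^{-1-1/\si_*}V_s,
\]
this proves \eqref{eq:up} for $\rho\le\rho_1$. For $\rho\ge\rho_1$ we have
$\Theta\asymp1$, and \eqref{eq:up} follows from \eqref{eq:decay}.

On $[0,\rho_1]$ we also have $w\gtrsim w_*$ and $|w'|\gtrsim\rho\jp\rho^{-d}$. In
particular, \eqref{eq:poho} yields $\eta\gtrsim\vartheta(\sqrt\epsilon)$.

\emph{Lower bound.} For $1\le\rho\le\rho_1/2$, we integrate \eqref{eq:H} from
infinity again:
\[
H(\rho)\ge c\epsilon\int_\rho^{\rho_1}\tau^{3-d}\dd\tau-C\eta\rho^{1-d}
\ge\Big(c-\frac C\rho\Big)\rho^{2-d}\Theta(\rho).
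\]
So there is a fixed $\rho_2$ such that $V_{ss}\ge c\Theta\rho^{-2}$ on
$[\rho_2,\rho_1/2]$. Elsewhere $V_{ss}\ge0$. By Taylor's formula,
\[
V-V_*\ge\rho^2(c\,\Theta-a\epsilon),\qquad2\rho_2\le\rho\le\rho_1/2 .
\]
As $\Theta\ge\epsilon\rho^2$ there, we get $V-V_*\ge c\Theta\rho^2$ on
$[\rho_0,\rho_1/2]$, for a fixed large $\rho_0$. By convexity, $(V-V_*)/s$ is
nondecreasing, and $\Theta\asymp1$ for $\rho\ge\rho_1/2$. The inequality thus
extends to all $\rho\ge\rho_0$. Then $w/w_*\le(1+c\Theta)^{-1/\si_*}$, which
gives \eqref{eq:low}.

\emph{Rates.} We have $\sup\Theta w_*\lesssim\vartheta(\sqrt\epsilon)\asymp\eta$,
and \eqref{eq:low} at $\rho_0$ gives the matching lower bound in $L^\infty$. Next,
\eqref{eq:up} and \eqref{eq:low} imply
\[
\|\nabla(w-w_*)\|_{L^2}^2\asymp\int_1^\infty\Theta^2\rho^{1-d}\dd\rho,\qquad
\|w-w_*\|_{H^1}^2\asymp\int_1^\infty\Theta^2\rho^{3-d}\dd\rho,
\]
the second for $d\ge5$. For the lower bound on the gradient, we use Hardy's
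inequality $\|g/\rho\|_{L^2}\lesssim\|\nabla g\|_{L^2}$. The stated rates follow
by evaluating these integrals and using $\vartheta(\sqrt\epsilon)\asymp\eta$. \qed

\subsection{Proof of Theorem~\ref{th:plane}}
Let $d=2$ and $F(w)=\frac{w^{p+1}}{p+1}-\frac\epsilon2w^2$. The energy
$\frac12(w')^2+F(w)$ decreases to zero, so $\epsilon\le\frac2{p+1}$. Put
$x=\sqrt p\,\rho$ and $W=p(1-w)$. With derivatives taken in $x$,
\[
(xW')'=x(w^p-\epsilon w),\qquad w=1-W/p,\qquad W(0)=W'(0)=0 .
\]
As $p\to\infty$, $W$ converges in $\mathcal C^1_{\rm loc}$ to
$2\ln(1+x^2/8)$, which solves $\Delta W=e^{-W}$. In particular
$xW'\to\frac{32}9$ at $x=8$.

Since $(xW')'\ge-\epsilon x$, for large $p$ we have $xW'\ge3.4$ on $[8,X]$, where
$X=\frac12\epsilon^{-1/2}$. Hence
\[
w^{2\si}\le C\jp x^{-3}\quad\text{on }[0,X].
\]
Then $xW'\le C$ and $W\le C\ln(2+x)$ on this interval. Let
\[
I=\int_0^\infty w^px\,\dd x=\epsilon\int_0^\infty wx\,\dd x .
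\]
For $x\ge X$ we have $w^{2\si}\le C\epsilon^{3/2}$, so
$\int_X^\infty w^px\,\dd x\le C\sqrt\epsilon\,I$. Therefore $I\asymp1$.

Green's formula for $-\Delta+\epsilon$ at the origin gives
\[
p=\int_0^\infty K_0\big(x\sqrt{\epsilon/p}\big)\,w^px\,\dd x .
\]
The Bessel function $K_0$ is positive and decreasing, and $K_0(z)=-\ln z+\O(1)$
for $z\le1$. Splitting the integral at $X$, we find
\begin{equation}\label{eq:green}
p=\tfrac12\ln(p/\epsilon)\,I\,(1+\O(\sqrt\epsilon))+\O(1).
\end{equation}
In particular $\epsilon\le e^{-cp}$.

Now use the Pohozaev identity on $[0,Y]$, with $Y=\epsilon^{-1/4}$:
\[
(YW'(Y))^2+2pY^2F(w(Y))=4p\int_0^YF(w)\,x\,\dd x .
\]
Up to errors $\O(e^{-cp})$, the left-hand side equals $I^2$ and the right-hand
side equals
\[
\frac{4p}{p+1}\int_0^Yw^p\Big(1-\frac Wp\Big)x\,\dd x=4I+\O(1/p).
\]
So $I=4+\O(1/p)$, and \eqref{eq:green} becomes $\ln(p/\epsilon)=p/2+\O(1)$.
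Finally, $2\si\ln\alpha=-\ln\epsilon=\si-\ln\si+\O(1)$. \qed

\end{document}
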